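\documentclass[final,3p,times]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\dd}{\mathrm d}
\newcommand{\tm}{t_{\max}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\biboptions{square,comma,sort&compress}

\begin{document}
\begin{frontmatter}

\title{Solving Dynamical Mean-Field Equations in polylogarithmic time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The slow relaxation of mean-field glasses is described by Dynamical Mean-Field Equations (DMFE) for two-time correlation and response functions. The leading solver, \textsc{Dynamite}, has a running time linear in the simulated time $\tm$ and a memory that is observed to grow as $\tm^{1/3}$. Its global error has been tested but not bounded.

In this work, we present a solver that repeatedly stretches a geometric mesh over the causal triangle and applies one Gauss--Newton correction after each stretch. We prove that it reaches uniform accuracy $\epsilon$ with time and memory polynomial in $\log(\tm/\epsilon)$, provided that the solution is smooth on logarithmic time scales and amplifies perturbations by at most a power of $\tm$. We prove both properties for the aging $2$-spin model at zero temperature and for every mixed spherical $p$-spin model at high temperature. For other glassy quenches they remain hypotheses, but the residual of the output can always be certified.

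For gradient descent in any pure $p$-spin model we also prove, without these hypotheses, that the energy reaches its threshold value with $0\le E(t)-E_{\rm th}\le c\,(\log t/t)^{2/3}$. The entire energy curve is therefore computable at a cost independent of $\tm$. All results are analytical, and no implementation is reported.
\end{abstract}

\end{frontmatter}

\section{Introduction}

An aging system relaxes on time scales that grow with its age. Progress in understanding it is thus measured in decades of time, and the value of a numerical method depends on what each further decade costs.

The standard setting for this problem is the spherical $p$-spin model, whose correlation and response obey closed Dynamical Mean-Field Equations (DMFE) \cite{CHS,CK,BDG}. Cugliandolo and Kurchan proposed an asymptotic solution for the pure model \cite{CK}. Mixed models are richer. They can retain memory of the initial state \cite{FFR,FZ,LSD,CR}, and they are predicted to age with one, two or infinitely many effective temperatures \cite{Phase}. Numerical solutions approach the latter predictions very slowly, so that longer times are still needed.

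On a uniform grid, reaching time $\tm$ costs $O(\tm^3)$ operations. The solver \textsc{Dynamite} of Lang, Citro, Leuzzi and Ricci-Tersenghi \cite{Dynamite}, based on Ref.~\cite{LSD}, lowers this to $O(\tm)$ and reaches $\tm\sim10^7$. Its linear cost comes from the stability limit of explicit time steps. Implicit steps were suggested in Ref.~\cite{LSD}, but were set aside in Ref.~\cite{Dynamite} because the equations become ill-conditioned as the system ages. Each further decade therefore multiplies the work by ten.

Here we show that the condition number needs to enter the cost only through its logarithm. Ill-conditioning shrinks the region in which Newton's method converges by a power of $\tm$. Polynomials of degree $m$ on a geometric mesh, however, predict the near future with an error exponentially small in $m$. A degree of order $\log\tm$ thus places the prediction inside that region, and a single correction restores the full accuracy.

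This idea leads to three results. Theorem~\ref{th:main} bounds the global error and the cost of the solver in terms of the smoothness and the sensitivity of the exact solution. For the dynamics that we call regular, time and memory are polylogarithmic in $\tm$. Theorem~\ref{th:cases} proves regularity in two families of models, one of which ages. Theorem~\ref{th:energy} bounds the energy relaxation in all pure models, and so proves one direction of the $t^{-2/3}$ law that Ref.~\cite{Dynamite} supports by numerics and a heuristic argument. We do not prove regularity for aging models with interactions of order three or higher.

\section{Theoretical framework}

\subsection{The spherical mixed $p$-spin model}

We consider $N$ spherical spins with a Gaussian Hamiltonian of covariance $Nf(q)$, where $q$ is the overlap and $f(q)=\sum_{p=2}^Pf_pq^p$ is nonzero with $f_p\ge0$. The system starts in equilibrium at inverse temperature $\beta_0\ge0$ and evolves at temperature $T\ge0$. With the kernels $K=f''(C)R$ and $D=f'(C)$, the DMFE for $t\ge t'$ are
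\begin{align}
\partial_tC(t,t')&=-\mu(t)C(t,t')+\int_0^t\dd s\,K(t,s)C(s,t')+\int_0^{t'}\dd s\,D(t,s)R(t',s)+\beta_0D(t,0)C(t',0),\label{eq:C}\\
\partial_tR(t,t')&=-\mu(t)R(t,t')+\int_{t'}^t\dd s\,K(t,s)R(s,t'),\label{eq:R}\\
\mu(t)&=T+\int_0^t\dd s\,\big[K(t,s)C(t,s)+D(t,s)R(t,s)\big]+\beta_0D(t,0)C(t,0).\label{eq:mu}
\end{align}
Here $C$ is symmetric and $C(t,t)=R(t,t)=1$. For $\beta_0=0$ the energy density is $E(t)=-\int_0^t\dd s\,D(t,s)R(t,s)$. All our statements concern these equations, and we do not discuss the limit $N\to\infty$ itself.

We write $u=(C,R)$ and abbreviate the DMFE as $\partial_tu=\cN[u]$, with $\mu$ eliminated by Eq.~\eqref{eq:mu}. The exact solution is $u_*$, the time lag is $\tau=t-t'$, and $\cT_\lambda=\{0\le t'\le t<\lambda\}$ is the causal triangle with horizon $\lambda$. The norm $\|\cdot\|$ is the supremum over the triangle and over both components. We take $\tm\ge2$. Constants $c$, and those implied by $O(\cdot)$, depend only on $f$, $T$ and $\beta_0$ and may change from line to line.

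\subsection{Analytical structure and properties}\label{sec:structure}

For a random initial condition, $\beta_0=0$, the solution exists at all times and satisfies $0<C\le1$, $0<R\le c$ and
\begin{equation}\label{eq:rep}
C(t,t')=R(t,0)R(t',0)+2T\int_0^{t'}\dd s\,R(t,s)R(t',s)+\int_0^t\dd s\int_0^{t'}\dd s'\,R(t,s)D(s,s')R(t',s'),
\end{equation}
see \ref{app:bounds}. For $\beta_0>0$ we assume that it exists on the time range considered. Three numbers then control the cost of computing it.

The first is a bound $M\ge1$ on $|u_*|$ in $\cT_{\tm}$. The map $\cN$ is a polynomial of degree $P+1$ with at most one time integral in each term. Hence
\begin{equation}\label{eq:B}
\|\cN[u]\|,\ \|\cN'[u]\|,\ \|\cN''[u]\|\le B\equiv c\,\tm M^{P+1}\qquad\text{for }\|u-u_*\|\le1,
\end{equation}
where primes denote derivatives with respect to $u$ and $c\ge1$.

The second is the condition number $\kappa\ge1$, which measures how strongly the linearized DMFE amplify a forcing. It is any number such that
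\begin{equation}\label{eq:kappa}
\|w\|\le\kappa\,\big\|\partial_tw-\cN'[u_*]w\big\|
\end{equation}
on every $\cT_\lambda$ with $\lambda\le\tm$, for all $w(t,t')=\int_{t'}^t\dd s\,v(s,t')$ with bounded, piecewise continuous $v$.

The third is a smoothness parameter $a\in(0,1]$. Viewing $u_*$ as a function of $t'$ and $\tau$, we require on $\cT_{2\tm}$ that
\begin{equation}\label{eq:smooth}
\big|\partial_{t'}^i\partial_\tau^ju_*\big|\le\frac{M\,i!\,j!}{a^{i+j}(1+t')^i(1+\tau)^j}\qquad\text{for all }i,j\ge0.
\end{equation}

We call the dynamics \emph{regular} if $a$ can be chosen independent of $\tm$ while $M$ and $\kappa$ grow at most as powers of $\tm$. This makes precise the picture behind non-uniform solvers. Condition~\eqref{eq:smooth} allows fast variation only at short lags and short waiting times, which is where \textsc{Dynamite} refines its grid. A power-law $\kappa$ means that power-law tolerances suffice, in line with the estimate in Ref.~\cite{Dynamite} that local errors must be $o(1/t)$. Regularity assumes neither weak ergodicity breaking nor a particular aging ansatz.

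\subsection{Numerical strategies for two-time DMFE}

Kim and Latz \cite{KL} coarsen a uniform grid repeatedly. This needs few steps, but it has no error bound and is unstable for mixed models \cite{Dynamite,CR}. The stable scheme of Ref.~\cite{CR} stores a number of points roughly linear in $\tm$.

For the related Kadanoff--Baym equations, low-rank compression gives a cost $O(\tm^2\log\tm)$ \cite{KG}. Quantics tensor trains give logarithmic storage when their bond dimension stays bounded \cite{QTT}, and have been combined with a predictor--corrector extension of the time domain \cite{DMD}. For the global iterative solvers studied in Ref.~\cite{Global}, however, the number of iterations grows roughly linearly with the number of time steps. Implicit steps on logarithmic grids have been used for linear imaginary-time evolution \cite{Zima}, which has no memory term.

Our scheme uses two classical tools, geometric meshes with high polynomial degree \cite{BS} and predictor--corrector continuation \cite{AG}. We also use the approximation inequalities of Chebyshev, Markov, Bernstein and Jackson \cite{DL}. What is new is their combination for the DMFE and the resulting bound on error and cost at long times.

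\section{Numerical method and error analysis}

The main result of this section is the following.

\begin{theorem}\label{th:main}
Suppose that Eqs.~\eqref{eq:kappa} and \eqref{eq:smooth} hold. Let $0<\epsilon\le1$ and $\Lambda=\log[\kappa M\tm/(a\epsilon)]$. With a degree $m=O(\Lambda/a)$, the algorithm below returns $C$ and $R$ with error at most $\epsilon$ at every point of $\cT_{\tm}$. It uses
\[
O\big(a^{-8}\Lambda^9\log^8\tm\big)\ \text{arithmetic operations and}\ O\big(a^{-4}\Lambda^4\log^4\tm\big)\ \text{stored numbers.}
\]
For regular dynamics these are $O(\log^{17}(\tm/\epsilon))$ and $O(\log^{8}(\tm/\epsilon))$.
\end{theorem}

We first describe one step, then bound the error of each component, and complete the proof in Sec.~\ref{sec:degree}.

\subsection{Algorithmic overview}

The unknown is the velocity $g=\partial_tu$. The fields are recovered as $u=\mathbf 1+Ig$, where $\mathbf 1=(1,1)$ and $Ig(t,t')=\int_{t'}^t\dd s\,g(s,t')$. The equal-time conditions then hold exactly, and the DMFE become
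\begin{equation}
F(g)\equiv g-\cN[\mathbf 1+Ig]=0,
\end{equation}
with solution $g_*=\partial_tu_*$. For each horizon $\lambda$ we seek $g$ in a space $V_\lambda$ of piecewise polynomials, defined in Sec.~\ref{sec:grid}.

The inputs are a degree $m\ge1$ and a working tolerance $\eta\in(0,1)$. We set $\gamma=1/(64m^2)$ and divide $\tm$ by $1+\gamma$ until we first obtain a value $\lambda_0\le\eta$. On $\cT_{\lambda_0}$ we start from the constant $g=g_*(0,0)=(-T,\,-T-\beta_0f'(1))$. The following operations are repeated until $\lambda=\tm$:
\begin{enumerate}
\item Stretch the mesh, replacing $\lambda$ by $(1+\gamma)\lambda$.
\item On each stretched cell keep the same polynomial in $(t',\tau)$ as before. This defines the prediction $g^+\in V_\lambda$.
\item Assemble the linearized residual $\rho(v)=F(g^+)+F'(g^+)(v-g^+)$ for $v\in V_\lambda$.
\item Take as the new $g$ the minimizer of $\|\rho(v)\|_2$, the root mean square over $\cT_\lambda$ and both components.
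\end{enumerate}
There are $O(m^2\log(\tm/\eta))$ steps. Each is a linear least-squares problem on the whole triangle, so the past is corrected together with the present. As shown below, this prevents errors from accumulating.

\subsection{Geometric mesh on the causal triangle}\label{sec:grid}

Let $J=\lceil\log_2\tm\rceil$. We divide both the $t'$ axis and the $\tau$ axis at the mesh points
\[
0,\quad 2^{-J}\lambda,\quad 2^{1-J}\lambda,\quad\dots,\quad\lambda/2,\quad\lambda .
\]
A cell is the nonempty intersection of $\cT_\lambda$ with a product of two of these intervals, each closed on the left and open on the right. The space $V_\lambda$ contains the pairs of functions that are polynomials of total degree at most $m$ on each cell. No continuity between cells is imposed, and the dimension is $n=O(m^2J^2)$.

Every cell is convex and contains the lower left corner of its rectangle up to one third of each side. The extreme case is $[\lambda/2,\lambda)\times[\lambda/4,\lambda/2)$, where the condition $t'+\tau<\lambda$ reads $2x+y<1$ in coordinates $x,y\in[0,1)$.

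The error of the best representation on these meshes is
\begin{equation}
\eta_m=\sup_{\lambda\le\tm}\ \min_{v\in V_\lambda}\|g_*-v\|.
\end{equation}
Under condition~\eqref{eq:smooth} it satisfies
\begin{equation}\label{eq:eta}
\eta_m\le c\,Ma^{-3}e^{-am/4}.
\end{equation}
To see this, note that $g_*=\partial_\tau u_*$ at fixed $t'$. Its Taylor series converges for complex displacements $|\delta t'|\le a(1+t')/2$ and $|\delta\tau|\le a(1+\tau)/2$, with sum at most $8M/a$. A mesh interval with left endpoint $b$ has length at most $1+b$. After mapping a rectangle onto $[-1,1]^2$, the function $g_*$ is thus holomorphic within distance $a$ of $[-1,1]$ in each variable. This region contains the Bernstein ellipse of parameter $1+a$, so the Chebyshev coefficient of order $(i,j)$ is at most $32Ma^{-1}(1+a)^{-i-j}$. Summing over $i+j>m$ gives Eq.~\eqref{eq:eta}.

\subsection{Extrapolation}

A stretch increases the error by only a constant factor. If $\|g-g_*\|\le\delta$ before the stretch, then after it
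\begin{equation}\label{eq:pred}
\|g^+-g_*\|\le3\delta+4\eta_m .
\end{equation}

Consider a cell $Q$ and its image $Q'=(1+\gamma)Q$. Rescale the axes so that the rectangle of $Q'$ is a unit square, and use the maximum norm in the plane. All coordinates in $Q'$ are then at most $2$, and $Q'$ contains a closed ball of radius $1/8$ around some point $z$. Put $\xi=16\gamma=1/(4m^2)$ and $Q''=z+(1-\xi)(Q'-z)$. By convexity, the ball of radius $\xi/8=2\gamma$ around any $x\in Q''$ lies in $Q'$. In particular $(1+\gamma)x\in Q'$, so that $Q''\subset Q\cap Q'$.

Let $v$ be a best approximation to $g_*$ on $Q'$. The polynomial $g^+-v$ is bounded by $\delta+\eta_m$ on $Q''$. By Chebyshev's inequality, a polynomial of degree $m$ bounded by one on $[0,1-\xi]$ is bounded on $[0,1]$ by
\[
\left(\frac{1+\sqrt\xi}{1-\sqrt\xi}\right)^m=\left(\frac{2m+1}{2m-1}\right)^m\le3 .
\]
Applying this along each ray from $z$ gives $|g^+-v|\le3(\delta+\eta_m)$ on $Q'$, which proves Eq.~\eqref{eq:pred}.

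\subsection{Convolution integrals}\label{sec:conv}

All memory integrals can be evaluated exactly. If $g\in V_\lambda$, then $Ig$ is a polynomial of degree at most $m+1$ on each cell. At fixed $(t,t')$, the integrands in $\cN$ and $\cN'$ are therefore polynomials in $s$ between the $O(J)$ breakpoints $s=b$, $t-b$ and $t'\pm b$, where $b$ runs over the mesh points.

Two breakpoints exchange order only when $t$, $t'$ or $\tau$ crosses a value $|b\pm b'|$. These $O(J^2)$ lines include the cell boundaries and cut $\cT_\lambda$ into $O(J^4)$ convex polygons with at most six sides. On each polygon we integrate fixed polynomials between affine limits. Thus $\rho(v)$ is a polynomial there, of degree at most $d=(P+1)(m+1)+1$.

This fixes the cost of a step. A quadrature rule with $O(m^2)$ nodes per polygon gives $\|\rho(v)\|_2^2$ exactly. At each node, $\cN'[\mathbf 1+Ig^+]Iv$ is a linear combination of $O(mJ)$ point values of $Iv$. Each value involves $O(m^2)$ cell coefficients, and these depend linearly on the $n$ unknowns. Forming the row and adding it to the normal equations costs $O(m^3J+n^2)=O(n^2)$. With $O(m^2J^4)$ nodes and a final solve of cost $O(n^3)$, one step requires
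\begin{equation}\label{eq:cost}
O(m^6J^8)\ \text{operations and}\ O(m^4J^4)\ \text{stored numbers.}
\end{equation}

The same structure lets the mean square control the residual at every point:
\begin{equation}\label{eq:inverse}
\|\rho(v)\|\le\nu\,\|\rho(v)\|_2,\qquad\nu=12\,d^2\,2^J .
\end{equation}
Indeed, all $|b\pm b'|$ are multiples of $2^{-J}\lambda$. The lines on which $t$, $t'$ or $\tau$ is such a multiple divide $\cT_\lambda$ into $4^J$ triangles of equal area, and $\rho(v)$ is a polynomial inside each. Its values on the edges are limits of interior values, because $\rho(v)$ is right-continuous in $(t',\tau)$. Take the triangle and the component that attain the supremum. By Markov's inequality along rays from the maximum, the modulus is at least half of the supremum on a copy of that triangle shrunk by the factor $1/(4d^2)$. Hence $\|\rho\|_2^2\ge\frac12\,4^{-J}(8d^2)^{-2}\|\rho\|^2$, which gives Eq.~\eqref{eq:inverse}.

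\subsection{Gauss--Newton correction}

The next statement makes no smoothness assumption. It says that a solution which can be represented accurately enough on the mesh can also be computed, at a cost polynomial in the size of the representation.

\begin{proposition}\label{prop}
Let $A=2B\tm^2$ and $G=5A^2\kappa\nu=O(\kappa m^2\tm^7M^{2P+2})$. If $\eta_m\le\eta\le(10G)^{-2}$, every least-squares problem has a unique solution and the output satisfies
\[
\|u-u_*\|\le2\,\tm G\,\eta .
\]
The run takes $O(m^8J^8\log(\tm/\eta))$ operations.
\end{proposition}

\begin{proof}
We show by induction that $\|g-g_*\|\le2G\eta$ at every horizon. On $\cT_{\lambda_0}$ we have $\|u_*-\mathbf 1\|\le B\lambda_0\le1$, so $\|g_*-\cN[\mathbf 1]\|\le B^2\lambda_0$. The initial constant differs from $\cN[\mathbf 1]$ only by memory integrals, of size at most $B\lambda_0$. The initial error is thus at most $2B^2\eta\le2G\eta$.

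Suppose the bound holds before a stretch. By Eq.~\eqref{eq:pred}, the error $\delta_+=\|g^+-g_*\|$ is at most $10G\eta$. The condition on $\eta$ then gives
\begin{equation}\label{eq:small}
\delta_+^2\le\eta,\qquad \delta_+\le\frac1{2A^2\kappa}\le\frac1{\tm}.
\end{equation}
Since $\|I\|\le\tm$, Eq.~\eqref{eq:B} gives $\|F'\|,\|F''\|\le A$ within distance $1/\tm$ of $g_*$. For $v\in V_\lambda$, Eq.~\eqref{eq:kappa} with $w=Iv$ gives
\[
\|v\|\le\|F'(g_*)v\|+B\|Iv\|\le A\kappa\|F'(g_*)v\|\le A\kappa\|F'(g^+)v\|+A^2\kappa\,\delta_+\|v\|.
\]
By Eq.~\eqref{eq:small} the last term is at most $\|v\|/2$, so
\begin{equation}\label{eq:stab}
\|v\|\le2A\kappa\,\|F'(g^+)v\|.
\end{equation}
In particular, the minimizer $g$ is unique.

Choose $v_*\in V_\lambda$ with $\|v_*-g_*\|\le\eta$. Since $F(g_*)=0$, Taylor's formula gives
\[
\|\rho(v_*)\|\le\|F(g^+)+F'(g^+)(g_*-g^+)\|+\|F'(g^+)(v_*-g_*)\|\le\tfrac12A\delta_+^2+A\eta\le2A\eta .
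\]
Minimality and Eq.~\eqref{eq:inverse} imply $\|\rho(g)\|\le\nu\|\rho(v_*)\|_2\le2\nu A\eta$. Moreover, $F'(g^+)(g-v_*)=\rho(g)-\rho(v_*)$. Equation~\eqref{eq:stab} therefore yields
\begin{equation}\label{eq:close}
\|g-g_*\|\le4A^2\kappa(\nu+1)\eta+\eta\le2G\eta-\eta ,
\end{equation}
which closes the induction. Applying $I$ gives the error of $u$. The cost is Eq.~\eqref{eq:cost} times the number of steps.
\end{proof}

The margin in Eq.~\eqref{eq:close} allows $g$ to be rounded by up to $\eta$ after each step. For rational input and rational quadrature nodes, each step is a rational linear system. The number of bit operations is then also polynomial in $m$, $J$ and $\log(1/\eta)$.

\subsection{Choice of the degree and certification}\label{sec:degree}

To prove Theorem~\ref{th:main}, take $\eta$ equal to the right-hand side of Eq.~\eqref{eq:eta} and $m=\lceil c\Lambda/a\rceil$. Since $\log G=O(\Lambda+\log m)$, a sufficiently large $c$ ensures both $\eta\le(10G)^{-2}$ and $2\tm G\eta\le\epsilon$. Also $\log(\tm/\eta)=O(\Lambda)$. Proposition~\ref{prop} and Eq.~\eqref{eq:cost} now give the stated bounds.\hfill$\square$

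Analyticity is not needed for a sublinear cost. Suppose that Eq.~\eqref{eq:smooth} holds only for $i+j\le k$, with fixed $a$ and with $M$ and $\kappa$ bounded by a fixed power of $\tm$. Jackson's theorem bounds $\eta_m$ by $Mm^{1-k}$ times a constant depending on $a$ and $k$. For large $k$, Proposition~\ref{prop} then gives a cost $(\tm/\epsilon)^{O(1/k)}$.

The output can also be checked without knowing $a$, $M$ or $\kappa$. The argument of Sec.~\ref{sec:conv} applies to the full residual, so $\|F(g)\|\le\nu\|F(g)\|_2$, and the right-hand side costs no more than one step to evaluate. This certifies how well the output satisfies the DMFE at every pair of times. Converting the residual into an error bound still requires $\kappa$.

\section{Test cases}

We now examine cases in which the cost can be bounded without hypotheses. They include the two exact benchmarks used in Ref.~\cite{Dynamite} to test accuracy, the $2$-spin quench and the energy relaxation of the pure $3$-spin model.

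\subsection{Performance}

\begin{theorem}\label{th:cases}
The dynamics is regular, and the solver is therefore polylogarithmic, in the following cases:
\begin{enumerate}
\item[(i)] the pure $2$-spin model with $\beta_0=0$ and $T=0$;
\item[(ii)] every mixture $f$ and every $\beta_0$, for $T$ above a constant $T_*(f,\beta_0)$.
\end{enumerate}
Moreover, for every mixture, every $T\ge0$ and $\beta_0=0$, the cost is polynomial in $\tm$ and $\log(1/\epsilon)$.
\end{theorem}

We treat the aging case (i) next. Case (ii) is proved in \ref{app:high} and the last statement in \ref{app:bounds}.

\subsection{Aging dynamics of the $2$-spin model}

By rescaling time we may take $f=q^2/2$. The solution is \cite{CD}
\begin{equation}\label{eq:p2}
C=\frac{r(t+t')}{\sqrt{r(2t)\,r(2t')}},\qquad R=r(t-t')\sqrt{\frac{r(2t')}{r(2t)}},\qquad r(z)=\int_0^4\frac{\dd\omega}{2\pi}\sqrt{\omega(4-\omega)}\;e^{-\omega z}.
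\end{equation}
We use it only to bound $a$, $M$ and $\kappa$.

For $x\ge0$, $r(x)$ lies between two constant multiples of $(1+x)^{-3/2}$. For complex $z$ with $|z-x|\le(1+x)/2$ we have $|r'(z)|\le c(1+x)^{-5/2}$. Hence $|r(z)/r(x)-1|\le1/2$ on a disc of radius proportional to $1+x$. Each argument of $r$ in Eq.~\eqref{eq:p2} is a nonnegative combination of $t'$ and $\tau$, so Cauchy's estimates give Eq.~\eqref{eq:smooth} with constant $a$ and $M$. We also have $C,R\ge c\,\tm^{-3/2}$ on $\cT_{\tm}$.

To bound $\kappa$, let $w=(\delta C,\delta R)$ solve the linearized DMFE with a forcing $(h_C,h_R)$ of norm at most one. The feedback through $\delta\mu$ can be removed by setting $\phi(t)=\int_0^t\dd s\,\delta\mu(s)$ and
\[
X=\delta R+[\phi(t)-\phi(t')]R,\qquad Y=\delta C+[\phi(t)+\phi(t')]C .
\]
Then $X(t,t)=0$ and $Y(t,t)=2\phi(t)$. Substitution into the linearization of Eqs.~\eqref{eq:C}--\eqref{eq:mu} gives
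\begin{align}
\partial_tX&=-\mu X+\int_{t'}^t\dd s\,\big[X(t,s)R(s,t')+R(t,s)X(s,t')\big]+h_R,\label{eq:X}\\
\partial_tY&=\cL Y+\sigma+h_C,\qquad\frac{\dd}{\dd t}Y(t,t)=2(\cL Y+\sigma)(t,t),\label{eq:Y}
\end{align}
where
\begin{align*}
\cL Y&=-\mu Y+\int_0^t\dd s\,R(t,s)Y(s,t')+\int_0^{t'}\dd s\,Y(t,s)R(t',s),\\
\sigma&=\int_0^t\dd s\,X(t,s)C(s,t')+\int_0^{t'}\dd s\,C(t,s)X(t',s).
\end{align*}

All memory kernels are now nonnegative. Once $-\mu$ is absorbed in an integrating factor, Picard iteration shows that a larger source gives a larger solution. The function $(t-t')R$ solves Eq.~\eqref{eq:X} with source $R\ge c\,\tm^{-3/2}$. Hence $|X|\le c\,\tm^{5/2}$ and $|\sigma|\le c\,\tm^{7/2}$.

Similarly, $\partial_tC=\cL C$ and $\cL[(t+t')C]\le(t+t')\cL C$. The function $(t+t')C$ therefore solves both parts of Eq.~\eqref{eq:Y} with a source at least $C\ge c\,\tm^{-3/2}$. It follows that $|Y|\le c\,\tm^6$. The same bound holds for $\phi$ and thus for $w$, so $\kappa=O(\tm^6)$. This proves case (i).

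\subsection{Energy relaxation in pure models}

Numerical solutions indicate that gradient descent in the pure $3$-spin model obeys $E(t)-E_{\rm th}\sim t^{-\alpha}$ with $\alpha=2/3$ \cite{FFR,Dynamite}. Sellke \cite{Sellke} proved that Langevin dynamics reaches $E_{\rm th}$ in the limit of low temperature, and left the case of gradient flow open. The next theorem settles convergence for the DMFE and proves $\alpha\ge2/3$.

\begin{theorem}\label{th:energy}
Let $f\propto q^p$ with $p\ge2$, let $T=\beta_0=0$, and put $E_{\rm th}=-2\sqrt{f''(1)}/p$. Then
\begin{equation}\label{eq:law}
0\le E(t)-E_{\rm th}\le c\left(\frac{\log t}{t}\right)^{2/3}\qquad\text{for }t\ge2 .
\end{equation}
Consequently, $E(t)$ can be computed to accuracy $\epsilon$ on all of $[0,\infty)$ with a number of operations polynomial in $1/\epsilon$.
\end{theorem}

The first inequality is the DMFE counterpart of a known algorithmic barrier \cite{HS,Sellke}, and we include a short derivation. The second rests on a simple mechanism. If the energy stalls above threshold, the system barely moves and its response grows exponentially, which the spherical constraint forbids. To quantify the growth we compare with an exponential memory kernel, a case of the response equation studied by Guionnet and Mazza \cite{GM}.

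\begin{proof}
Rescale time so that $f''(1)=1$. In \ref{app:bounds} we show that $E$ is nonincreasing and that
\begin{equation}\label{eq:diss}
2[1-C(t,t')]\le(t-t')\,[E(t')-E(t)] .
\end{equation}
In a pure model $\mu=-pE$. The quantity $x(t)=2-\mu(t)=p[E(t)-E_{\rm th}]$ is therefore nonincreasing, with $x(0)=2$. The function $H(t,t')=R(t,t')\exp\int_{t'}^t\mu$ satisfies $H(t,t)=1$ and
\begin{equation}\label{eq:H}
\partial_tH(t,t')=\int_{t'}^t\dd s\,C(t,s)^{p-2}H(t,s)H(s,t').
\end{equation}

\emph{The energy does not fall below threshold.} With $C$ replaced by $1$, the solution of Eq.~\eqref{eq:H} is $e^{2\tau}r(\tau)$, and $\int_0^\infty r=1$. Since $0<C\le1$, we have $H\le e^{2\tau}r(\tau)$. Suppose that $\mu(t_1)>2$. Then $R(t,s)\le r(t-s)$ for $s\ge t_1$ and $R(t,s)\le e^{2t_1}r(t-s)$ for $s<t_1$, so $\limsup_t\int_0^t\dd s\,R(t,s)\le1$. But $\mu(t)\le pf'(1)\int_0^t\dd s\,R(t,s)$ and $pf'(1)=p/(p-1)\le2$. This contradicts $\mu(t)\ge\mu(t_1)>2$, so $x\ge0$.

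\emph{A slow descent forces a growing response.} Consider a window $[t_1,t_2]$ of length $\ell\ge1$ in which $x$ drops by $\Delta\le1/\ell$. Inside it, Eq.~\eqref{eq:diss} gives
\[
C(t,s)^{p-2}\ge1-\tfrac12\Delta\,(t-s)\ge e^{-\Delta(t-s)} .
\]
For $k\ge2$, let $W_k$ be the tridiagonal matrix of size $k-1$ with off-diagonal entries $1$ and diagonal $0,-\Delta,-2\Delta,\dots$. Put $Z_k(\tau)=(e^{\tau W_k})_{11}$ and $Z_1=0$. Eliminating all components but the first from $\dot y=W_ky$ gives
\[
Z_k'(\tau)=\int_0^\tau\dd s\,e^{-\Delta s}Z_{k-1}(s)Z_k(\tau-s),\qquad Z_k(0)=1 .
\]
Comparison with Eq.~\eqref{eq:H} shows, by induction on $k$, that $H\ge Z_k$ in the window.

Lowering the whole diagonal of $W_k$ to $-k\Delta$ can only decrease $Z_k$. The resulting symmetric matrix has largest eigenvalue $2\cos(\pi/k)-k\Delta$. The squared first component of its normalized eigenvector is $(2/k)\sin^2(\pi/k)\ge8/k^3$. Since $\mu\le2-x(t_2)$ in the window, we obtain
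\begin{equation}\label{eq:grow}
R(t_2,t')\ge\frac8{k^3}\exp\left[\Big(x(t_2)-\frac{\pi^2}{k^2}-k\Delta\Big)(t_2-t')\right],\qquad t_1\le t'\le t_2 .
\end{equation}

\emph{The constraint limits the response.} By Eq.~\eqref{eq:diss}, $C\ge1/2$ on $[t_1,t_1+1]^2$. Setting $t=t'=t_2$ in Eq.~\eqref{eq:rep} and keeping only this square gives
\begin{equation}\label{eq:cap}
\min_{t_1\le t'\le t_1+1}R(t_2,t')\le R_0\equiv f'(1/2)^{-1/2}.
\end{equation}

\emph{The energy must therefore drop.} Let $x_1=x(t_1)\in(0,2]$ and choose
\[
\ell=1+\frac4{x_1}\log\frac{128R_0}{x_1^{3/2}},\qquad k=\left\lceil\frac{2\pi}{\sqrt{x_1}}\right\rceil\le\frac8{\sqrt{x_1}} .
\]
Fix $c_0\in(0,1/32]$ so small that $c_0x_1^{3/2}\ell\le1$ for all such $x_1$, and suppose that $\Delta\le c_0x_1^{3/2}$. Then each of $\Delta$, $\pi^2/k^2$ and $k\Delta$ is at most $x_1/4$, so the rate in Eq.~\eqref{eq:grow} is at least $x_1/4$. For $t'\le t_1+1$ this gives
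\[
R(t_2,t')\ge\frac{x_1^{3/2}}{64}\,e^{x_1(\ell-1)/4}=2R_0,
\]
contradicting Eq.~\eqref{eq:cap}. Thus $x$ drops by more than $c_0x_1^{3/2}$ within time $\ell$.

Passing from $x=y$ to $x=y/2$ therefore takes $O(y^{-1/2})$ windows, and a time $O(y^{-3/2}\log(4/y))$. Summing over successive halvings gives the same bound for the total time needed to reach $y$. Inverting it proves Eq.~\eqref{eq:law}.

Finally, Eq.~\eqref{eq:law} allows us to return $E_{\rm th}$ for all $t$ beyond $c\,\epsilon^{-3/2}\log(2/\epsilon)$. Up to that time we run the solver, whose cost is polynomial in $1/\epsilon$ by the last statement of Theorem~\ref{th:cases}.
\end{proof}

\section{Discussion and conclusions}

We have presented a solver for two-time DMFE with a proven uniform error bound. For regular dynamics it replaces the linear running time and power-law memory of \textsc{Dynamite} by powers of $\log\tm$. Stiffness does not restrict the step, and the condition number enters only logarithmically. Even a growth $\log\kappa=O(\tm^{\zeta})$ leaves the cost sublinear, at fixed $a$ and polynomial $M$, when $\zeta<1/9$.

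The result has several limitations. Most importantly, regularity is unproved for aging models with $P\ge3$. There, the polylogarithmic cost for the full two-time functions is conditional. What holds unconditionally is the residual certificate, the polynomial worst-case cost for random initial conditions and, in pure models, Theorem~\ref{th:energy}. We have not proved the matching inequality $\alpha\le2/3$ for $p\ge3$.

The improvement is also asymptotic. The exponent $17$ is large, the required precision may exceed that of standard floating-point numbers, and we make no claim about wall-clock times at $\tm\sim10^7$. Much of the exponent comes from exact assembly, dense linear algebra and a conservative stretch factor. Collocation and the causal block structure of the Jacobian are natural ways to reduce it. Finally, exact integration uses the polynomial form of $f$, so kernels obtained from an impurity solver would need a separate analysis.

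In summary, the linear cost of existing solvers is not forced by the stiffness or the ill-conditioning of aging dynamics. Extending the unconditional result to mixed glasses is now a question about the DMFE alone, namely the two estimates \eqref{eq:kappa} and \eqref{eq:smooth}.

\appendix

\section{Bounds for a random initial condition}\label{app:bounds}

Here $\beta_0=0$. Existence and positivity at $T>0$ are known \cite{BDG,DGM}. We give a direct derivation that includes $T=0$.

\emph{Positivity and boundedness.} Picard iteration gives a unique local solution, which continues as long as it is bounded. While $C$ and $R$ are positive the memory terms are nonnegative, so $C,R\ge\exp(-\int_{t'}^t\mu)$ and neither can vanish.

Regard $\mu$, $K$, $D$ and $R$ as given. Differentiating the right-hand side of Eq.~\eqref{eq:rep} with Eq.~\eqref{eq:R} shows that it solves the linear equation \eqref{eq:C}. Its diagonal value starts at $1$ and has derivative $2T$ plus twice the right-hand side of that equation. By Eq.~\eqref{eq:mu}, $C$ has the same properties. Uniqueness for linear Volterra equations proves Eq.~\eqref{eq:rep}.

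Now keep $R$ fixed and iterate Eq.~\eqref{eq:rep}, with $D=f'(C)$, starting from $C=0$. The iterates increase, are bounded by $C$, and converge to it by Gronwall's inequality. They are positive semidefinite by the Schur product theorem. Hence $C$ and $D$ are positive semidefinite, and $C\le1$. The Cauchy--Schwarz inequality for the kernel $D$, together with Eq.~\eqref{eq:rep} at $t'=t$, gives $E^2\le f'(1)$. It follows that $0\le\mu\le\bar\mu\equiv T+P\sqrt{f'(1)}$.

For $s\le t'\le t$ we have $R(t,s)\ge R(t,t')R(t',s)$. Indeed, both sides agree at $t=t'$ and solve the same linear equation in $t$, the left one with an additional nonnegative source. Thus $R(t,s)\ge e^{-\bar\mu}R(t,t')$ when $t'-s\le1$. For $t'\le1$, Eq.~\eqref{eq:rep} gives $R(t,0)\le1$ and so $R(t,t')\le e^{\bar\mu}$. For $t'>1$, keeping only $s,s'\in[t'-1,t']$ in the expression for $C(t,t)$ gives $f'(e^{-\bar\mu})e^{-2\bar\mu}R(t,t')^2\le1$. Hence $R\le c$ and the solution is global.

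\emph{Dissipation at $T=0$.} By Eq.~\eqref{eq:rep}, $C$ is continuously differentiable across the diagonal and Eq.~\eqref{eq:C} holds for both time orders. The kernel $\Gamma=\partial_t\partial_{t'}C$ is continuous and positive semidefinite. Since $C(t,t)=1$, the first derivatives of $C$ vanish on the diagonal. Put $U(t,t')=\int_0^{t'}\dd s\,D(t,s)R(t',s)$, so that $E(t)=-U(t,t)$. Differentiating Eq.~\eqref{eq:C} in $t'$ gives
\[
\Gamma(t,t)=\int_0^t\dd s\,K(t,s)\,\partial_tC(t,s)+\partial_{t'}U\big|_{t'=t}=(\partial_t+\partial_{t'})U\big|_{t'=t}=-\dot E(t).
\]
In particular $\dot E\le0$. Moreover, $2[1-C(t,t')]$ is the integral of $\Gamma$ over $[t',t]^2$, and $2\Gamma(s,s')\le\Gamma(s,s)+\Gamma(s',s')$. This proves Eq.~\eqref{eq:diss}.

\emph{Worst-case cost.} We may take $M=O(1)$, and Gronwall's inequality with Eq.~\eqref{eq:B} gives $\log\kappa=O(\tm^2)$. It remains to bound $a$. At fixed $t$, the adjoint of Eq.~\eqref{eq:R} and the derivative of Eq.~\eqref{eq:rep} read
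\begin{align*}
\partial_{t'}R&=\mu(t')R-\int_{t'}^t\dd s\,R(t,s)K(s,t'),\\
\partial_{t'}C&=-\mu(t')C+\int_0^{t'}\dd s\,K(t',s)C(t,s)+\int_0^t\dd s\,D(t',s)R(t,s)+2TR .
\end{align*}
Consider a product of $k$ factors $C$ or $R$, integrated over $j_1$ ordered times in $(0,t')$ and $j_2$ ordered times in $(t',t)$. On $\cT_{2\tm}$ it is bounded by the weight $M^k(2\tm)^{j_1+j_2}/(j_1!\,j_2!)$.

A derivative in $t$ or $t'$ acts either on an integration limit or on a factor. The limits give at most two terms with one variable fewer. A differentiated factor is replaced, through the equations of motion, by a bounded number of products with at most $P$ additional factors and one additional variable. That variable is inserted in every allowed position of the ordering, and the number of positions is compensated by the factorials in the weight. The total weight therefore grows by at most a factor $c\,\tm(k+j_1+j_2)$.

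After $l$ derivatives we have $k+j_1+j_2=O(l+1)$, so all derivatives of order $l$ are bounded by $M\,l!\,(c\,\tm)^l$. This implies Eq.~\eqref{eq:smooth} with $1/a=O(\tm^2)$. Theorem~\ref{th:main} then gives the last statement of Theorem~\ref{th:cases}.

\section{Regularity at high temperature}\label{app:high}

Let $T\ge1$ and measure time in units of $1/T$. The DMFE become $\partial_tu=-u+T^{-1}\cN_1[u]$, where $\cN_1$ collects the memory terms and those containing $\beta_0$. Its coefficients, and all constants in this appendix, are bounded independently of $T$. In the variables $(t',\tau)$,
\begin{equation}\label{eq:fix}
u(t',\tau)=e^{-\tau}\mathbf 1+\frac1T\int_0^\tau\dd s\,e^{-(\tau-s)}\cN_1[u](t',s).
\end{equation}
Let $d_S(z)$ be the distance of $z$ from the sector $|\arg z|\le\pi/4$, and let $\Omega=\{(t',\tau)\in\mathbb C^2:d_S(t')+d_S(\tau)<1\}$. We take all integrals along straight segments. The fields are then evaluated at the points
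\[
(\theta t',\tau+(1-\theta)t'),\quad(\theta t',(1-\theta)t'),\quad(t'+\theta\tau,(1-\theta)\tau),\quad(t',\theta\tau),\quad(\theta t,(1-\theta)t),
\]
with $\theta\in[0,1]$. All of them lie in $\Omega$, because $d_S$ is subadditive and positively homogeneous.

Put $\psi(z)=(1+|z|)^{-2}$. On $\Omega$ we have $|e^{-\tau}|\le c\psi(\tau)$. We also have $|\tau+\theta t'|\ge|\tau|-2$, so that $\psi(\tau+\theta t')\le9\psi(\tau)$. In addition,
\[
|z|\int_0^1\dd\theta\,\psi(\theta z)\le1,\qquad|z|\int_0^1\dd\theta\,\psi(\theta z)\,\psi((1-\theta)z)\le8\psi(z).
\]
Since $K$ contains a factor $R$ and $f'(0)=0$, both kernels are $O(\psi)$ whenever $u$ is. It follows that $\cN_1$ is bounded and Lipschitz on balls in the space of holomorphic functions on $\Omega$ with norm $\sup|u|/\psi(\tau)$. For large $T$, Eq.~\eqref{eq:fix} is a contraction on such a ball. The domain $\Omega$ contains the polydisc with radii $(1+t')/4$ and $(1+\tau)/4$ around each point with $t',\tau\ge0$. In the original units, Cauchy's estimates thus give Eq.~\eqref{eq:smooth} with $a=1/(4T)$ and constant $M$.

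On the real axis, each memory integrand contains two factors that decay as $\psi$. A variation replaces at most one of them, and the other remains integrable. Hence $\|\cN_1'[u_*]\|\le c$ uniformly in $\tm$. A forcing $h$ in the original units then produces a deviation with $\|w\|\le(c\|w\|+\|h\|)/T$. For large $T$ we may take $\kappa=1$, which proves case (ii) of Theorem~\ref{th:cases}.

\end{document}
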